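\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ya}{\mathcal{Y}}
\newcommand{\Za}{\mathcal{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title{Twisted harmonic oscillators and the classification of finite dimensional estimation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
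\maketitle

\begin{abstract}
The Feynman-Kac propagators of a linear diffusive particle in a quadratic well have a closed form, and the Hamiltonians obtained by moving the well generate a finite dimensional Lie algebra. In filtering theory this is called the estimation algebra. In 1983 Brockett asked for all the models in which it is finite dimensional.

We solve this problem in its standard setting: a constant nondegenerate diffusion matrix, an arbitrary smooth drift and an arbitrary smooth sensor. There is no restriction on the dimension, the rank or the growth of the coefficients. Up to a Doob transform, and up to a term that commutes with all observed quantities, every such model is a harmonic oscillator for a linear diffusive particle, whose coordinates may drive commuting rotations of further coordinates. In particular the algebra is solvable, its dimension is at most $2r+2$ in $\RR^r$, and its elements have order at most two, as conjectured by Levine.
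\end{abstract}

\section{Introduction}

\subsection{Description of the models}
Let $a:\RR^r\to\RR^r$ and $c=(c_1,\ldots,c_{r_1}):\RR^r\to\RR^{r_1}$ be smooth maps, called the drift and the sensor. We consider the Hamiltonian
\begin{equation}\label{def-H}
\Ha=-\La+V\quad\mbox{with}\quad \La:=\frac12\,\Delta+a\cdot\nabla\quad\mbox{and}\quad V:=\frac12\,|c|^2 .
\end{equation}
A linear change of variables brings any constant positive definite diffusion matrix to this form. The Feynman-Kac propagator is
$$
\Ka_t(\psi)(x):=\mathbb E_x\left(\psi(X_t)\,\exp\left(-\int_0^tV(X_s)\,ds\right)\right),
$$
where $X_t$ is the diffusion with generator $\La$, killed if it explodes.

For $a(x)=Ax$ and $c(x)=S^{1/2}x$, Del Moral and Horton~\cite{dh} compute $\Ka_t$, the ground state and the zero-point energy from matrix Riccati equations. They point out that closed forms of this kind are rare. The present article is concerned with the converse question of which other models share the structure behind these formulae.

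To state the question, move the bottom of the well to a point $u\in\RR^{r_1}$:
$$
\Ha_u:=-\La+\frac12\,|c-u|^2=\Ha-u\cdot c+\frac12\,|u|^2 .
$$
These operators generate the real Lie algebra
\begin{equation}\label{def-E}
E:=\mbox{\rm Lie}\,(L,c_1,\ldots,c_{r_1},1)\quad\mbox{with}\quad L:=-\Ha .
\end{equation}
Here functions act by multiplication. The algebra $E$ is finite dimensional for the models of~\cite{dh}. Our aim is to find all pairs $(a,c)$ with this property.

\subsection{Estimation algebras}
Suppose that $c(X_t)$ is observed in independent white noise. The unnormalised conditional law of $X_t$ then evolves under the adjoints of the operators $\Ha_u$, with the observation in place of $u$. The map $P\mapsto -P^*$ identifies $E$ with the estimation algebra of this filtering problem, with the constants adjoined. This algebra was introduced by Brockett and Clark~\cite{bc} and by Mitter~\cite{mitter} in order to construct finite dimensional filters. It accounts for the filters of Kalman-Bucy and Bene\v s~\cite{benes}, and it also yields non-existence results~\cite{hm}.

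Brockett proposed the classification of finite dimensional estimation algebras at the 1983 International Congress~\cite{brockett}. Two conjectures have guided the subject. Mitter's says that the functions in such an algebra are affine. Levine's says that its operators have order at most two.

Ocone~\cite{ocone} proved that the functions in $E$ have degree at most two. Wong~\cite{wong} obtained structure theorems under analyticity and growth conditions, and gradient drifts are treated in~\cite{dtwy}. The main classification theorem is that of Yau and Hu~\cite{yau,yh}. It assumes maximal rank, which means that $E$ contains all the affine functions. Without this assumption the classification is known for $r\leq2$~\cite{wy} and for algebras of small dimension~\cite{ccy}. There are partial results for other ranks and dimensions~\cite{sy,jy1,jy2}. We refer to~\cite{book} for a recent account, and to~\cite{ksy} for compact manifolds. We know of no classification, and of no proof of Levine's conjecture, that covers all ranks in any dimension $r\geq3$.

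The contributions of this article are the following.
\begin{itemize}
\item Theorem~\ref{main} solves Brockett's problem for the models (\ref{def-H}). It gives a criterion in terms of commutators and a normal form.
\item Levine's conjecture, the solvability of $E$ and the bound $\dim E\leq 2r+2$ follow in Corollary~\ref{cor-levine}. The fact that functions in $E$ are affine is a preliminary step, proved in section~\ref{sec-functions}.
\item Corollary~\ref{cor-prop} expresses the propagator of any moving well in terms of $\Ka_t$ and a linear differential equation.
\end{itemize}
We do not treat the degenerate diffusion matrices allowed in~\cite{dh}, nor filters that are finite dimensional only for special initial laws.

The difficulty is that $E$ could a priori contain operators of any order, with uncontrolled coefficients in the unobserved variables. We first show that the vector fields of first order elements are affine, apart from a twist by commuting rotations (section~\ref{sec-fields}). We then show that commutators of $L$ with translations produce neither dilations nor shears (section~\ref{sec-three}). If they produce a twist, then $L$ has an exact rotational symmetry, and we divide by it and argue by induction.

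Several tools are borrowed. The iteration of $\varphi\mapsto|\nabla\varphi|^2$ is Ocone's, and Euler operators are used throughout the work of Yau and his co-authors. Lemma~\ref{lem-cone} adapts a known fact on invariant cones~\cite{hhl}. Producing isometries from scalar invariants is in the spirit of Singer~\cite{singer}, and the filtration of section~\ref{sec-three} is of the type introduced by Weisfeiler~\cite{weis}.

\section{Basic notation and preliminary results}

\subsection{Symbols and Killing operators}
A symbol of order $n$ is a smooth function $\sigma(x,p)$ that is a homogeneous polynomial of degree $n$ in $p$. Principal symbols are obtained by replacing $\nabla$ by $p$, and commutators correspond to the bracket
$$
\ad_\sigma\tau=\{\sigma,\tau\}:=\nabla_p\sigma\cdot\nabla_x\tau-\nabla_x\sigma\cdot\nabla_p\tau .
$$
We set $H:=|p|^2/2$ and $T:=\ad_H=p\cdot\nabla_x$. A vector field $X$ is identified with the operator $X\cdot\nabla$ and with the symbol $p\cdot X(x)$. A matrix $J$ is identified with the field $Jx$. A word of length $n$ is an iterated bracket of $n$ letters.

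A Killing field is a field $Jx+v$ with $J$ skew-symmetric. A \emph{Killing operator} is the sum of a Killing field and a smooth function. A gauge transformation is a conjugation $P\mapsto e^{-F}Pe^F$ by a smooth function. It changes neither functions nor principal symbols. For an orthogonal splitting $x=(x',x'')$, the choice $F(x)=-\int_0^1x'\cdot b(sx',x'')\,ds$ brings an operator $\frac12\Delta+b\cdot\nabla+w$ to the \emph{radial gauge in $x'$}, in which $x'\cdot b=0$.

Let $K,K'$ be Killing fields that commute with a torus $\TT\subset SO(r)$ with Lie algebra $\mf t$. The linear part of $[K,K']$ is orthogonal to $\mf t$ for the trace form. Therefore
\begin{equation}\label{trace}
[K,K']\in\mf t\quad\Longrightarrow\quad[K,K']=0 .
\end{equation}
The Fourier modes $\sigma_\alpha$ of a symbol under a torus are normalised by $\{J,\sigma_\alpha\}=i\alpha(J)\sigma_\alpha$.

\subsection{Zero momentum sets}\label{sec-zero}
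Let $\mf a$ be a commutative Lie algebra of skew-symmetric matrices. Then $\RR^r$ is the orthogonal sum of their common kernel and of planes with complex coordinates $\zeta_m$. Each $J\in\mf a$ equals $\sum_m\beta_m(J)R_m$, where $R_m$ generates the rotations of the $m$-th plane and the $\beta_m$ are nonzero linear forms. We put
$$
\Za(\mf a):=\{(x,p)~:~p\cdot Jx=0\ \mbox{ for all }J\in\mf a\}.
$$
This set contains the points $(0,p)$ and $(x,x)$. It is stable under all the maps $(x,p)\mapsto(s_1x+s_2p,s_3x+s_4p)$. The part where every $\zeta_m\neq0$ is a connected analytic manifold. That part is dense, since a vanishing $\zeta_m$ can be moved parallel to the $m$-th component of $p$. So a polynomial that does not vanish identically on $\Za(\mf a)$ is nonzero on a dense subset.

\begin{lem}\label{lem-basic}
Let $(J_a)$ be a basis of $\mf a$ and let $\Za=\Za(\mf a)$.
\begin{enumerate}
\item[(i)] If $\sigma$ has order $0$ or $1$ and $T^n\sigma=0$ on $\Za$, then $\sigma$ agrees on $\Za$ with one of its Taylor polynomials at $x=0$.
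\item[(ii)] Let $x=(x',x'')$ be an $\mf a$-invariant orthogonal splitting and $T':=p'\cdot\nabla_{x'}$. Let $\sigma$ be a polynomial whose monomials satisfy $\deg_{x'}-\deg_{p'}=n\geq1$. If $(T')^n\sigma=0$ on $\Za$, then $\sigma=0$ on $\Za$.
\item[(iii)] A smooth field with $TX=0$ on $\Za$ agrees on $\Za$ with a Killing field.
\item[(iv)] A smooth field whose symbol vanishes on $\Za$ equals $\sum g_aJ_a$ with smooth $g_a$. A polynomial symbol that vanishes on $\Za$ lies in the ideal generated by the $J_a$.
\end{enumerate}
\end{lem}
These facts are essentially classical, and we check them in the Appendix.

\subsection{Reduced models}\label{sec-reduced}
The induction requires models with symmetries. Fix a torus $\TT\subset SO(r)$, possibly trivial, and a real linear form $j$ on its Lie algebra $\mf t$. Unless another group is named, invariant means $\TT$-invariant. We write $\Za:=\Za(\mf t)$. Let $M$ be the quotient by $\TT$ of the dense open set on which $\TT$ acts freely.

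Two invariant differential operators with smooth coefficients on $\RR^r$ are called equivalent if, on that open set, they act in the same way on all local solutions of
$$
Jf=j(J)f\qquad(J\in\mf t).
$$
Let $\Da$ be the algebra of equivalence classes. In a local trivialisation the solutions are $e^{j(\theta)}$ times a function on $M$. So an element of $\Da$ is locally a differential operator on $M$, defined up to gauge. It has an order and a principal symbol on $T^*M$. For a representative of order $n$, the symbol of order $n$ is obtained by restriction to $\Za$. \emph{Identities between symbols are understood on $\Za$ unless otherwise stated.}

\begin{defi}
A reduced model consists of $(\TT,j)$, an invariant operator $L=\frac12\Delta+b\cdot\nabla+w$ with smooth real coefficients, and invariant smooth functions $c_i$, such that $E:=\mbox{\rm Lie}(L,c_1,\ldots,c_{r_1},1)\subset\Da$ is finite dimensional.
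\end{defi}
No relation between $w$ and $c$ is required. We may apply invariant gauge transformations, and we may move the origin within the fixed space $\Fix\TT$.

The principal symbols of the elements of $E$ span a finite dimensional Lie algebra $\mf G$, graded by the order. Hence
\begin{equation}\label{nilp}
\ad_\sigma\ \mbox{is nilpotent on $\mf G$ whenever $\sigma\in\mf G$ has order at least two.}
\end{equation}
For $n=0,1$, let $E_n$ be the set of elements of $E$ that have a smooth representative of order at most $n$. Let $E_2$ be the smallest $E_1$-submodule of $E$ that contains $E_1$ and $L$. For $n\leq2$, let $G_n$ be the space of symbols of order $n$ of the elements of $E_n$. Thus $G_2$ is the $G_1$-module generated by $H$.

By (\ref{nilp}) and Lemma~\ref{lem-basic}(i), the spaces $G_0$ and $G_1$ consist of invariant polynomials, and so does $G_2$. By Lemma~\ref{lem-basic}(iv) and averaging, an element of $E_n$ has a representative whose symbol of order $n$ is any given invariant polynomial with the right restriction to $\Za$. In particular
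$$
G_1=E_1/E_0\quad\mbox{and}\quad G_2=E_2/E_1 .
$$

\section{Statement of the main results}

\subsection{Classification}
We set $c_i^k:=\ad_L^k(c_i)$, and we let $\Wa$ be the span of $1$ and of all the $c_i^k$.

\begin{defi}
A twisted harmonic oscillator, for an orthogonal splitting $x=(y,\zeta)$, is an operator
\begin{equation}\label{def-Q}
Q=\frac12\,\Delta+(Ay+a_0)\cdot\nabla_y+\sum_k y_k\,(J_k\zeta)\cdot\nabla_\zeta-U(y).
\end{equation}
Here $A$ is a matrix, $a_0$ is a vector, $U$ is a polynomial of degree at most two, and the $J_k$ are commuting skew-symmetric matrices.
\end{defi}

\begin{theo}\label{main}
For any smooth drift and any smooth sensor in (\ref{def-H}), the following assertions are equivalent.
\begin{enumerate}
\item[(i)] The Lie algebra (\ref{def-E}) is finite dimensional.
\item[(ii)] All the $c_i^k$ are Killing operators, and their commutators are constants.
\item[(iii)] After a Euclidean motion, there are a splitting $x=(y,\zeta)$, a twisted harmonic oscillator $Q$ and a smooth function $F$ such that $c$ is an affine function of $y$ and
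$$
e^{-F}L\,e^F=Q+\Na ,
$$
where $\Na$ has order at most one and commutes with every $\ad_Q^k(c_i)$.
\end{enumerate}
\end{theo}
The theorem is proved in section~\ref{sec-proof-main}. The term $\Na$ cannot be dropped, since one can always add unobserved coordinates with an arbitrary independent motion.

\begin{cor}\label{cor-levine}
If $E$ is finite dimensional, then $E=\RR L\oplus\Wa$ and $[\Wa,\Wa]\subset\RR$. The algebra $E$ is solvable, $\dim E\leq2r+2$, and every element of $E$ has order at most two.
\end{cor}

For a Killing operator $P$, the exponential $e^P$ is a Euclidean motion followed by multiplication by a positive function.

\begin{cor}\label{cor-prop}
Assume that $E$ is finite dimensional. Let $u_t$ be a continuous path, and let $\psi_0\geq0$ be bounded and continuous. The minimal nonnegative solution of $-\partial_t\psi_t=\Ha_{u_t}\psi_t$ is
$$
\psi_t=e^{\gamma_t}\,e^{P_t}\,\Ka_t(\psi_0),
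$$
where $P_t\in\Wa$ and $\gamma_t\in\RR$ vanish at $t=0$ and solve
$$
\partial_tP_t=[L,P_t]+u_t\cdot c\quad\mbox{and}\quad 2\,\partial_t\gamma_t=-|u_t|^2-[P_t,u_t\cdot c].
$$
\end{cor}
Both corollaries are checked in section~\ref{sec-proof-cor}.

\subsection{Models with symmetries}
The core of Theorem~\ref{main} is the case $\TT=\{I\}$ of the next result.

\begin{theo}\label{theo-red}
In a reduced model with affine sensors $c_i$, all the $c_i^k$ are equivalent to Killing operators, and their commutators are equivalent to constants.
\end{theo}
Its proof is prepared in sections~\ref{sec-fields} to~\ref{sec-three} and completed in section~\ref{sec-proof-red}.

\section{Some illustrations}

\subsection{Linear diffusions and their Doob transforms}
Suppose that every constant field is the field of an element of $\Wa$. The construction in section~\ref{sec-proof-main} then has no variable $\zeta$ and gives $\Na=0$. Hence
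$$
a(x)=Ax+a_0+\nabla\log h(x)\quad\mbox{with}\quad h:=e^{-F}\quad\mbox{and}\quad(Q+V)h=0 .
$$
The particle is an $h$-process of a linear diffusion in a quadratic potential. The propagator $\Ka_t$ is conjugate to one of the type studied in~\cite{dh}, with affine terms allowed and no sign imposed on the potential. Maximal rank is a special case, so we recover the form of the drift found in~\cite{yau,yh}. In that case $\dim E=2r+2$.

\subsection{A twisted oscillator}
Take $r=3$, $c=x_1$ and $a=(0,-x_1x_3,x_1x_2)$. With $J=x_2\partial_3-x_3\partial_2$ we have
$$
[L,x_1]=\partial_1,\qquad[L,\partial_1]=x_1-J,\qquad[L,J]=0 .
$$
So $E$ has the basis $(L,x_1,\partial_1,J,1)$, and rotations do occur; compare the five dimensional algebras of~\cite{ccy}.

\subsection{A shear}
Take $c=x_1$ and $a=(0,x_1x_3,0)$. Then $\ad_L^2(x_1)=x_1-x_3\partial_2$ is not a Killing operator, so $E$ is infinite dimensional. The reason can be seen by replacing $\partial_2$ by a parameter $\omega$. This gives two oscillators coupled by the potential $\omega x_1x_3$, and their frequencies are unbounded in $\omega$. Lemma~\ref{lem-feedback} shows that no coupling to further variables can cancel this effect.

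\section{First order operators}\label{sec-fields}
Throughout this section we fix a reduced model.

\subsection{Completeness}

\begin{lem}\label{lem-cone}
Let $\mf g$ be a finite dimensional Lie algebra of invariant symbols on $\Za$, generated by $H$ and by complete vector fields. Then the ideal $\mf i$ generated by $H$ is commutative.
\end{lem}
\begin{proof}
The ideal $\mf i$ is spanned by symbols of order at least two, so it is nilpotent. Let $C$ be the closed cone of its nonnegative elements. For each generator $\sigma$, the map $e^{t\ad_\sigma}$ is composition with a complete flow on $\Za$, so it preserves $C$. The stabiliser of $C$ is a closed subgroup of $GL(\mf g)$. Hence $e^{t\ad_\sigma}C=C$ for every $\sigma\in\mf g$. It follows that $C-C$ is an ideal containing $H$, so $C-C=\mf i$.

Let $\sigma$ lie in the second centre of $\mf i$, and let $\tau\in C$. Then $e^{t\ad_\sigma}\tau=\tau+t\{\sigma,\tau\}\geq0$ for all real $t$, which forces $\{\sigma,\tau\}=0$. So the second centre of $\mf i$ equals its centre. A nilpotent Lie algebra with this property is commutative.
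\end{proof}

\begin{prop}\label{prop-complete}
Every element of $G_1$ is a complete polynomial field of degree at most two. Its quadratic part $Y$ satisfies $x\cdot Y(x)=0$ and $\ad_Y^3H=0$. Moreover $\{G_2,G_2\}=0$.
\end{prop}
\begin{proof}
Represent $X\in G_1$ by an invariant polynomial field of least degree $d$. Affine fields are complete, so assume $d\geq2$ and let $Y$ be the part of degree $d$.

A word with $i$ letters $H$ and $k$ letters $Y$ has degree $i+1$ in $p$ and total degree $k(d-1)+2$. It is the component of highest possible $x$-degree of the same word in $H$ and $X$. The set $\Za$ is invariant under separate dilations of $x$ and $p$, and $\mf G$ is finite dimensional. So all long words in $H$ and $Y$ vanish.

Consider the formal solution $S_t(p)=\sum_kt^kS_k(p)$ of the Hamilton-Jacobi equation
$$
\partial_tS_t(p)=p\cdot Y(\nabla S_t(p)),\qquad S_0=H .
$$
Its coefficients satisfy
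$$
(k+1)\,S_{k+1}=\frac1{d!}\sum_{k_1+\cdots+k_d=k}\ad_{S_{k_1}}\cdots\ad_{S_{k_d}}Y .
$$
Thus $S_k$ is a combination of words with $k$ letters $Y$. Since $(0,p)\in\Za$, it vanishes identically for large $k$, and $S_t(p)$ is a polynomial in $(t,p)$.

By the method of characteristics, the Hamiltonian trajectory of $Y$ starting at $(x_0,x_0)\in\Za$ satisfies $x_t=\nabla S_t(p_t)$. In addition $|p_t|^2/2=(e^{t\ad_Y}H)(x_0,x_0)$ is a polynomial in $t$. So the trajectory does not blow up, and $Y$ is complete.

Lemma~\ref{lem-cone} now gives $T^2Y=0$ and $T\ad_Y^3H=0$. By Lemma~\ref{lem-basic}(ii), $d=2$ and $\ad_Y^3H=0$. Evaluating $T^2Y$ at $(0,p)$ gives $p\cdot Y(p)=0$. Therefore $x\cdot X(x)=O(1+|x|^2)$ and $X$ is complete. The last assertion is Lemma~\ref{lem-cone} applied to the algebra generated by $G_1$ and $H$.
\end{proof}

\subsection{Quadratic vector fields}

\begin{prop}\label{prop-quad}
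Let $Y$ be an invariant homogeneous quadratic field with $x\cdot Y=0$ and $\ad_Y^3H=0$. Then
\begin{equation}\label{twist}
Y=\sum_a(v_a\cdot x)\,J_a
\end{equation}
for some orthonormal vectors $v_a\in\Fix\TT$ and skew-symmetric matrices $J_a$. The $J_a$ commute with each other and with $\TT$, they are linearly independent modulo $\mf t$, and $J_av_b=0$ for all $a,b$.
\end{prop}
\begin{proof}
Give $M$ the quotient metric $g$. Its geodesics are the images of the lines $x+sp$ with $(x,p)\in\Za$. The flow $\phi_t$ of $Y$ preserves $|x|$ and acts on $M$. The metric dual to $\phi_t^*g$ is $2H_t$, where $H_t:=e^{t\ad_Y}H$ has degree at most two in $t$.

\emph{Step 1: scalar invariants are constant along the orbits.} Let $h$ be a function on $M$ given in every chart by the same polynomial in $g$, $g^{-1}$, $Y$ and their derivatives. Then $h\circ\phi_t$ is the same expression in $\phi_t^*g$ and $Y$. Using invariant polynomials as coordinates, we see that $h(\phi_tx)$ is a rational function of $(t,x)$.

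Suppose that it depends on $t$, and let $-\tau(x)$ be the mean of its zeros and poles in $t$. Then $\tau$ is an invariant rational function, and $\tau\circ\phi_t=\tau+t$ wherever both sides are defined. For generic $x$ this yields
$$
|\nabla\tau(\phi_tx)|^2=2H_t(x,\nabla\tau(x))=O(t^2).
$$
Hence $\tau$ is unbounded on a bounded semialgebraic set of the form $\{|z|=|x|,\ \tau\geq1,\ |\nabla\tau|\leq C\tau\}$. By the curve selection lemma~\cite{bcr}, this set contains an arc of finite length along which $\tau\to\infty$. This is impossible, because $\log\tau$ is $C$-Lipschitz along the arc.

\emph{Step 2: the orbits are quasi-periodic.} Let $f=(f^1,\ldots,f^l)$ be homogeneous generators of the algebra of invariant polynomials, of degree at most $d$. The map $f$ is a homeomorphism of $\RR^r/\TT$ onto a closed set, and an analytic embedding of $M$. Each $f^i\circ\exp_x$ is a polynomial of degree at most $d$ on $T_xM$. So for small $s$, $f(\phi_sx)$ is a linear function of
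$$
\Gamma_x(s):=\left((\exp_x^{-1}\phi_sx)^{\otimes k}\right)_{0\leq k\leq d}.
$$
The scalar products of the derivatives $\Gamma_x^{(n)}(0)$ are invariants as in Step 1. A linear relation between these derivatives at $x$ therefore holds along the whole orbit, with the same coefficients. Thus $t\mapsto f(\phi_tx)$ is a bounded solution of a linear equation with constant coefficients, that is, a trigonometric sum.

On a small connected open set $O\subset M$, the first such relation depends analytically on $x$. After shrinking $O$, the frequencies and the vector amplitudes are analytic, the amplitudes do not vanish, and distinct frequencies have disjoint ranges. Let $\nu=(\nu_1,\ldots,\nu_k)$ be a basis of the additive group of functions generated by the frequencies. Then
$$
f(\phi_tx)=\Psi(x,t\nu(x))\quad\mbox{with a finite sum}\quad\Psi(x,\theta)=\sum_ne^{in\cdot\theta}f_n(x).
$$
The $\nu_a$ are homogeneous of degree one, because $\phi_t(sx)=s\phi_{st}(x)$.

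\emph{Step 3: a local action by isometries.} For $x$ in a dense subset of $O$, the numbers $\nu_a(x)$ are rationally independent. Hence $\Psi$ takes its values in $f(\RR^r)$, and $\psi_\theta:=f^{-1}\circ\Psi(\cdot,\theta)$ is defined locally for small $\theta$. If $x$ and $\phi_sx$ both lie in $O$, comparing the two expansions gives $\nu(\phi_sx)=\nu(x)$ and $f_n(\phi_sx)=e^{isn\cdot\nu(x)}f_n(x)$. By density,
$$
\nu\circ\psi_\theta=\nu\quad\mbox{and}\quad f_n\circ\psi_\theta=e^{in\cdot\theta}f_n .
$$
So $\psi_\theta$ is a local action of $\RR^k$. Its generators $K_a$ commute, they preserve $\nu$, and $Y=\sum\nu_aK_a$.

Write $\nabla f^i\cdot\nabla f^{i'}=\Pi^{ii'}(f)$ with polynomials $\Pi^{ii'}$, and regard $2H_t$ as a bilinear form. At $\theta=t\nu(x)$ we have
$$
\Pi^{ii'}(\Psi)=2H_t\left(d_x\Psi^i+t\,\partial_\theta\Psi^i\,d\nu,\ d_x\Psi^{i'}+t\,\partial_\theta\Psi^{i'}\,d\nu\right).
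$$
Both sides are polynomial in $t$ and trigonometric in $\theta$. By rational independence, the identity holds for all $(t,\theta)$. At $t=0$ it says that $\psi_\theta$ is an isometry.

The polynomial $Y^Nf=\sum_n(in\cdot\nu)^Nf_n$ has degree at most $d+N$. Each term of the sum is a linear combination of functions $(Y^Nf)\circ\psi_\theta$. It is therefore a polynomial of degree at most $d+N$ along geodesics. Since $N$ is arbitrary, every frequency is affine along geodesics. Thus the fields $\nabla\nu_a$ are parallel.

\emph{Step 4: parallel fields on $M$.} We use the planes of section~\ref{sec-zero} for $\mf a=\mf t$, at a point $x$ where every $\zeta_m\neq0$. Let $e$ be the horizontal lift of a parallel field. By O'Neill's formula~\cite{oneill}, the sectional curvature of $M$ in a horizontal plane $(e,p)$ vanishes only if $p\cdot Je=0$ for all $J\in\mf t$. So $Je$ is vertical, that is, $Je=(\rho J)x$ for some endomorphism $\rho$ of $\mf t$ depending on $x$. This gives real numbers $\rho_m$ with
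$$
e_m=\rho_m\zeta_m\quad\mbox{and}\quad\beta_m\circ\rho=\rho_m\beta_m .
$$
Suppose that $R_m\notin\mf t$. There is then a relation $\sum_l\gamma_l\beta_l=0$ with $\gamma_m\neq0$. Separating eigenvalues, we may assume that $\rho_l=\rho_m$ whenever $\gamma_l\neq0$. The vector $p$ with components $i\gamma_l\zeta_l/|\zeta_l|^2$ is horizontal, and $0=p\cdot\partial_pe=\rho_m|p|^2$. So $e_m=0$.

Consequently each $\nu_a$ depends only on the component of $x$ in $\Fix\TT$ and on the radii $|\zeta_m|$ with $R_m\in\mf t$. These are the coordinates of a flat factor of $M$, and $\nu_a$ is a linear function of them.

\emph{Step 5: conclusion.} After taking real linear combinations, we have $Y=\sum\mu_bK'_b$ with orthonormal gradients $\nabla\mu_b$, where
$$
\mu_b=v_b\cdot x+\sum_m s_{bm}|\zeta_m|\quad\mbox{and}\quad K'_b=[\nabla\mu_b,Y].
$$
The functions $1$ and $|\zeta_m|$ are linearly independent over the rational functions. So $Y\mu_b=0$ implies $Y|\zeta_m|^2=0$ whenever $s_{bm}\neq0$.

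For such an $m$, let $\hat x$ denote the remaining coordinates. Since $Y$ commutes with $R_m$, it has the form $Y_0(\hat x)+|\zeta_m|^2z+\ell(\hat x)R_m$, where $Y_0$ and the constant vector $z$ are orthogonal to the $m$-th plane. The identity $x\cdot Y=0$ forces $z=0$. Thus $Y$ commutes on $M$ with $\nabla|\zeta_m|$.

It follows that $K'_b$ is induced by the linear field $J_b:=\partial_{v_b}Y$, which is skew-symmetric because $K'_b$ is a Killing field of $M$. Using the independence of the radii again, we get (\ref{twist}) and $J_av_b=0$. The brackets $[J_a,J_b]$ vanish on $\Za$, so they lie in $\mf t$, and they vanish by (\ref{trace}). A singular value decomposition modulo $\mf t$ makes the $v_a$ orthonormal and the $J_a$ independent.
\end{proof}

\subsection{A common torus}
Let $\UU$ be maximal among the tori of Euclidean motions that contain $\TT$ and fix every element of $G_0$ and $G_1$. We move the origin to a fixed point of $\UU$. We write $\mf u$ for its Lie algebra and $\Ya:=\Fix\UU$.

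\begin{prop}\label{prop-torus}
Every $X\in G_1$ has the form
\begin{equation}\label{form1}
X=\sum_a(v_a\cdot x)\,J_a+Nx+x_0 ,
\end{equation}
where $v_a,x_0\in\Ya$, $J_a\in\mf u$, and the matrix $N$ commutes with $\UU$. Every element of $G_2$ has the form
\begin{equation}\label{form2}
\frac12\,p\cdot Bp+\sum_b(m_b\cdot p)\,J_b+q(J).
\end{equation}
Here $(J_b)$ is a basis of $\mf u$, $m_b\in\Ya$, $q$ is a quadratic form, and the symmetric matrix $B$ commutes with $\UU$.
\end{prop}
\begin{proof}
Let $X$ have the quadratic part (\ref{twist}). Let $\TT_X$ be the torus generated by $\TT$ and the $J_a$, and let $\Za_X\subset\Za$ be its zero momentum set. For a nonzero mode $\alpha$ of $\TT_X/\TT$, the linear form $\ell_\alpha(x):=\sum_a\alpha(J_a)\,v_a\cdot x$ is not zero. On symbols of mode $\alpha$ we have
\begin{equation}\label{adY}
\ad_Y=i\ell_\alpha-\sum_aJ_a\,v_a\cdot\nabla_p .
\end{equation}

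We first find a centre about which $X$ is $\TT_X$-invariant. Let $d\leq1$ be the highest degree in which $X$ is not $\TT_X$-invariant, and let $W$ be its component of degree $d$ and mode $\alpha\neq0$. We have $\ad_YH=-\sum(v_a\cdot p)J_a$ and $\ad_Y^2H=\sum J_a^2$. So on $\Za_X$, the component of $\ad_X^nH$ of mode $\alpha$ and $x$-degree $n+d-2$ is
$$
\sum_k\ad_Y^{n-1-k}\ad_W\ad_Y^kH=-i^{n-1}\ell_\alpha^{n-2}\left(\ell_\alpha\,TW-(T\ell_\alpha)\,W\right).
$$
It vanishes for large $n$. Hence $\ell_\alpha(x)\,TW=\ell_\alpha(p)\,W$ on $\Za_X$.

If $d=0$, this gives $W=0$. If $d=1$, evaluate at a point $x_1\in\Fix\TT_X$ with $\ell_\alpha(x_1)=1$. We get $TW=\ell_\alpha(p)\,z_\alpha\cdot p$ with $z_\alpha:=W(x_1)$, and so $W=\ell_\alpha z_\alpha$ on $\Za_X$. By Lemma~\ref{lem-basic}(iv), an affine field of nonzero mode that vanishes on $\Za_X$ is zero. Thus $W=\ell_\alpha z_\alpha$ everywhere.

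Moving the origin by a vector $z\in\Fix\TT$ orthogonal to $\Fix\TT_X$ adds $\sum(v_a\cdot x)J_az$ to the linear part of $X$. Exactly one such $z$ cancels all the terms $\ell_\alpha z_\alpha$. By the case $d=0$, the field $X$ is then invariant under $\TT_X$ centred at $z$.

With this centre, each mode of an element of $G_0$ or $G_1$ lies in a finite dimensional $\ad_X$-module. Its part of top $x$-degree is therefore killed by a power of $\ad_Y$. In (\ref{adY}), the second term is nilpotent and commutes with the first. So $\ad_Y$ is injective on nonzero modes, and $\TT_X$ centred at $z$ fixes $G_0$ and $G_1$.

The space $\mf t+\mbox{span}(J_a)$ is spanned by $\mf t$ and the fields $\partial_vY$ with $v\in\Fix\TT$ and $v\cdot Y=0$. So the connected group $\UU$ normalises $\TT_X$, and hence commutes with it. By uniqueness, $\UU$ fixes $z$. By maximality, $\UU$ contains $\TT_X$ centred at $z$. Averaging over $\UU$ gives (\ref{form1}). Finally, the symbols (\ref{form2}) include $H$ and are stable under brackets with (\ref{form1}).
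\end{proof}

\section{Multiplication operators}\label{sec-functions}

\subsection{A weight decomposition}\label{sec-weights}
The space $E_0$ consists of polynomials of bounded degree, and it is stable under $\nabla\varphi\cdot\nabla\psi=[[L,\varphi],\psi]$. If $\varphi$ has degree $d\geq1$, then $|\nabla\varphi|^2$ has degree $2d-2$. So all degrees are at most two. \emph{In this subsection we suppose that the degree two occurs.}

Sum $|\nabla\varphi|^2$ over a basis of $E_0$, and move the origin to a $\TT$-fixed minimiser of the sum. Let $C$ be its Hessian, and let $x'$ be the projection of $x$ on the range of $C$. The quadratic part of every element of $E_0$ depends on $x'$ only. The space $E_0$ contains $x\cdot C^nx$ for all $n\geq1$, and hence contains $\varrho:=|x'|^2/2$.

In the radial gauge in $x'$, the operator $Z:=[L,\varrho]$ equals $x'\cdot\nabla$ plus a constant. The conjugate of $L$ by the dilation $x'\mapsto\lambda x'$ is $\lambda^{\ad_Z}L$. It is a finite sum of terms $\lambda^s(\log\lambda)^n$ with coefficients in the complexification of $E_2$. After multiplication by $\lambda^2$ it is smooth at $\lambda=0$, so it equals its Taylor polynomial. Thus
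$$
L=\frac12\,\Delta_{x'}+L_0+L_1+\cdots
$$
is a finite sum of elements of $E_2$. The term $L_n$ has weight $n$, meaning that $[Z,L_n]=nL_n$, and $L_n\in E_1$ for $n\geq1$. The operators $\Delta_{x'}$, $Z$ and $\varrho$ span a copy of $\mf{sl}_2$, so $E$ is graded by the weight.

Since $|p'|^2\in G_2$ and $G_2$ is commutative, we have $T'G_2=0$ and $(T')^2G_1=0$. By Lemma~\ref{lem-basic}(ii),
\begin{equation}\label{weights}
\begin{array}{l}
\mbox{elements of $E_2$ of weight at least $1$ lie in $E_1$;}\\
\mbox{elements of $E_1$ of weight $2$ are quadratic forms in $x'$;}\\
\mbox{elements of $E_1$ of weight at least $3$ vanish.}
\end{array}
\end{equation}

\subsection{Affine sensors}
This is the only place where the relation $V=|c|^2/2$ is used.

\begin{prop}\label{prop-sensor}
If the algebra (\ref{def-E}) is finite dimensional, then $c$ is affine.
\end{prop}
\begin{proof}
Take $\TT$ trivial, and suppose that $c_1$ has a nonzero quadratic part. This part lies in $E$, being the component of weight $2$. Let $z$ be the projection of $x$ on an eigenspace of its Hessian with nonzero eigenvalue. As above, $|z|^2\in E_0$.

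In the radial gauge we have $e^{-F}\La e^F=\frac12\Delta+b\cdot\nabla+w+V$. By (\ref{weights}), $w$ has degree at most two in $x'$. Also $b$ is affine in $x'$, apart from a quadratic term $b_2$, which is the $x'$-component of the field of $L_1$. Functions of weight $3$ in $E$ vanish, so $b_2$ kills $|z|^2$ and $\varrho$. It therefore kills
$$
\theta:=1-(|z|-s)^2-|x-z|^2 .
$$
Let $s$ be large. On the bounded set $\{\theta>0\}$ we have
$$
|\nabla\theta|^2=4(1-\theta),\qquad|\Delta\theta|+|b\cdot\nabla\theta|\leq Cs,\qquad w+V\geq\epsilon s^4,
$$
with constants $C,\epsilon>0$ that do not depend on $s$. Hence, on this set,
$$
e^{-F}\La(e^F\theta^2)\geq4-C's\,\theta+\epsilon s^4\theta^2>0 .
$$
This fails at a maximum of $e^F\theta^2$ over $\{\theta\geq0\}$.
\end{proof}

\subsection{Affine functions}

\begin{prop}\label{prop-affine}
In a reduced model with affine sensors, every element of $E_0$ is affine.
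\end{prop}
\begin{proof}
Suppose not, and use section~\ref{sec-weights}. For $n=1,2$, let $\mf m_n$ be the part of $E_1$ of weight $n$. It commutes with $\varrho$, so it consists of highest weight vectors. Let $\vartheta$ be the automorphism of $E$ given by the Weyl element of $\mf{sl}_2$, and put
$$
\mf m_{-n}:=\vartheta\,\mf m_n=\ad_{\Delta_{x'}}^n\mf m_n\subset E_2 .
$$
Let $\mf m_0$ be the set of elements of weight $0$ that normalise these four spaces.

We claim that $E=\bigoplus_{|n|\leq2}\mf m_n$. By (\ref{weights}), $[\mf m_1,\mf m_1]\subset\mf m_2$, $[\mf m_2,\mf m_1+\mf m_2]=0$ and $[\mf m_2,\mf m_{-1}]\subset\mf m_1$. Applying $\vartheta$ gives the opposite relations. Also by (\ref{weights}), the elements of $E_2$ of weight $0$ normalise $\mf m_1$ and $\mf m_2$. So any $\vartheta$-stable space of such elements lies in $\mf m_0$. This applies to $[\mf m_n,\mf m_{-n}]$. It also applies to $L_0$ and to functions of weight $0$, since these commute with $\varrho$ and hence with $\mf{sl}_2$. The sum is thus a subalgebra containing the generators of $E$, as claimed.

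Let $\ell\in E_0$ have weight $1$, and let $X$ be the field of an element of $\mf m_1$. Then $X\varrho=0$ and $X^2\ell=0$, because both have weight $3$. Along the complete flow of $X$, the linear form $\ell(x')$ is bounded and affine in time. So $[\mf m_1,\ell]=0$.

Let $\mf s$ be a simple quotient of $E$ in which $\mf{sl}_2$ survives. By invariance of the Killing form, the image of $\ell$ is orthogonal to the image of $[\Delta_{x'},\mf m_1]$. The latter is the whole part of $\mf s$ of weight $-1$. So $\ell$ vanishes in $\mf s$.

A function in $E_0$ of weight $0$ commutes with $\mf m_2$, maps $\mf m_1$ to functions of weight $1$, and is fixed by $\vartheta$. Its image thus commutes with all the parts of $\mf s$ of nonzero weight. The subalgebra generated by these parts is a nonzero ideal, so the image vanishes. Therefore all the $c_i$ and the constants vanish in $\mf s$. Then $\mf s$ is generated by the single element $L$, which is absurd.
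\end{proof}

\section{Dilations, shears and twists}\label{sec-three}
In this section we fix a reduced model with affine sensors.

\subsection{A graded Lie algebra}
Let $F_{-1}$ be the set of elements of $E_1$ whose field is $v+J$ with $v\in\Ya$ and $J\in\mf u$. We put
$$
F_{-4}:=0,\quad F_{-3}:=\RR,\quad F_{-2}:=E_0,\quad F_0:=E_1,\quad F_1:=E_2,
$$
and $F_{n+1}:=F_n+[F_1,F_n]$ for $n\geq1$. By Proposition~\ref{prop-affine} and the definition of $\UU$, the elements of $E_0$ are affine with gradient in $\Ya$. Together with Proposition~\ref{prop-torus}, this gives $[F_n,F_{n'}]\subset F_{n+n'}$ for $n,n'\leq1$. The Jacobi identity extends it to all $n,n'$. We obtain a finite dimensional graded Lie algebra
$$
\mf e=\bigoplus_n\mf e_n\quad\mbox{with}\quad\mf e_n:=F_n/F_{n-1}.
$$
Note that $\mf e_1=G_2$ and $\mf e_{-1}\subset G_1$. Let $\mf n$ be the largest nilpotent ideal of $\mf e$.

\subsection{Exclusion of dilations}

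\begin{prop}\label{prop-nil}
The spaces $\mf e_{-1}$ and $\mf e_1$ are contained in $\mf n$.
\end{prop}
\begin{proof}
Derivations map the radical into $\mf n$, and the grading is a derivation. So it suffices to show that $\mf e_{\pm1}$ lie in the radical. A graded Lie algebra has a graded Levi subalgebra~\cite{mostow}, whose parts of degree $1$ and $-1$ are dual to each other. Suppose that they are not zero. The graded form of the Jacobson-Morozov theorem then gives $P\in F_{-1}$, $L'\in F_1$ and $D=[L',P]$ whose classes form an $\mf{sl}_2$-triple. For the class of $D$, the class of $P$ has eigenvalue $-2$ and the symbol $H'$ of $L'$ has eigenvalue $2$.

The action of $D$ on $G_2$ is diagonalisable, with integer eigenvalues. For $n\geq0$, the map $\ad_P^n$ is injective on the eigenspace of $\mf e$ for the eigenvalue $n$. Since $F_{-4}=0$, the eigenvalues on $G_2$ are at most $4$.

Let $N$ be the matrix of $D$ in (\ref{form1}), and let $v+J$ be the field of $P$. The field of $D$ commutes with $\mf u$. So an eigenvector $v'+J'$ with $v'\in\Ya$, $J'\in\mf u$ and a nonzero eigenvalue is determined on $\Za$ by $v'$. In particular $v\neq0$ and $Nv=2v$.

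The first term of $e^{t\ad_D}H$ in (\ref{form2}) is $|e^{-tN^\top}p|^2/2$. This has two consequences. First, $-4$ is not an eigenvalue of $N$, for otherwise $H$ would have a component with eigenvalue $8$. Second, let $H''$ be the component of $H$ with eigenvalue $-4$, and let $B$ be its matrix. Then $p\cdot Bp=|p|^2$ on $\ker(N^\top-2)$, and $NB+BN^\top=4B$. So $B$ maps $\Ya\cap\ker(N^\top-2)$ bijectively onto $\Ya\cap\ker(N-2)$.

Choose $\xi$ in the first space with $B\xi=v$, and put $\ell(x):=\xi\cdot x$. Then $[D,\ell]=2\ell+\gamma$ for a constant $\gamma$. The field $\{H',\ell\}$ has eigenvalue $4$, so it vanishes. The field $\{H'',\ell\}$ has eigenvalue $-2$ and constant part $v$, so it is the field of $P$.

Take $L''\in E_2$ with symbol $H''$. We use representatives of $L'$ and $L''$ with symbols of the form (\ref{form2}). These symbols commute everywhere and are constant on $\{p=\xi\}$. So $[L',L'']$ has order at most two, and its symbol $S\in\mf G$ of order two satisfies
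$$
S(x,\xi)=[[L',\ell],[L'',\ell]]=[[L',\ell],P]=[D,\ell]=2\,\xi\cdot x+\gamma .
$$
The Hamiltonian flow of $S$ therefore preserves the set $\{p=s\xi,\ s\in\RR\}\subset\Za$, on which it satisfies $\dot s=-2s^2$. On this set $\ad_S^nH=(-2s^2\partial_s)^n(s^2|\xi|^2/2)$, which is not zero for any $n$. This contradicts (\ref{nilp}).
\end{proof}

\subsection{A feedback lemma}
Let $\omega$ be an indeterminate. The \emph{height} of $\sum\omega^kP_k\in\Da[\omega]$ is $\max_k(2k+\mbox{order}(P_k))$, and symbols of a given height are defined accordingly. The commutator of elements of heights at most $n$ and $n'$ has height at most $n+n'-1$. Its symbol of that height is the bracket of their symbols.

\begin{lem}\label{lem-feedback}
Let $L'\in E_2$ have a symbol $H'$ of the form (\ref{form2}) with $B\geq0$. Let $J_*\in\mf u$, and let $\Sb$ be the torus generated by $\TT$ and $J_*$. Assume that $\sum_b(m_b\cdot e)J_b$ lies in the Lie algebra of $\Sb$ for every $e\in\ker B$. Let $u$ be a smooth invariant function, and let $P\in F_{-1}$ have the field $v+J$ with $v\perp\ker B$. Define $\Lambda$, $\Theta$ and the function $\psi$ by
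$$
\Lambda:=L'+\omega\,(J_*+u)\quad\mbox{and}\quad\Theta:=[\Lambda,P]=[L',P]+\omega\,\psi .
$$
Suppose that $\psi$ is $\UU$-invariant. Suppose also that, for all large $n$, the words of length $n$ in $\Lambda$ and $\Theta$ have height at most $n$. Then $B\nabla\psi=0$.
\end{lem}
\begin{proof}
\emph{Step 1: averaging.} Let $u_\Sb$ be the average of $u$ over $\Sb$. We claim that a word of length $n$ that contains $\Theta$ has height at most $n+1$, and that its symbol of height $n+1$ is the same word in $H'+\omega u_\Sb$ and $\omega\psi$.

First let $W$ be any word of length $n$ and height at most $n+1$, with symbol $\sigma$ of that height. Suppose that $\{J_*,\sigma\}\neq0$. The flow of $J_*$ is relatively compact, so $\ad_{J_*}^k\sigma\neq0$ for all $k$. Then $\ad_\Lambda^kW$ has height $n+1+2k$, contrary to the hypothesis. Thus $\sigma$ is $\Sb$-invariant, and $W$ differs from its $\Sb$-average by an element of height at most $n$, with symbol $\tau$ say.

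Hence $[\Lambda,W]$ has height at most $n+2$, with symbol $\{H'+\omega u,\sigma\}+\omega\{J_*,\tau\}$. By the same argument this symbol is $\Sb$-invariant. So it equals its average $\{H'+\omega u_\Sb,\sigma\}$. The claim follows by induction.

Setting $\omega=1$, we conclude that $h:=H'+u_\Sb$ and $\psi$ generate a nilpotent Lie algebra of $\Sb$-invariant functions on $\Za$. Let $\mf p$ be its restriction to the zero momentum set $\Za_\Sb$ of $\Sb$.

\emph{Step 2: untwisting.} Choose $\theta_b\in\Ya$ with $m_b-B\theta_b\in\ker B$. By the assumption on $\Sb$, on $\Za_\Sb$ we have
$$
H'=\frac12\Big(p+\sum_b\theta_bJ_b\Big)\cdot B\Big(p+\sum_b\theta_bJ_b\Big)+\tilde q(J)
$$
for some quadratic form $\tilde q$. The diffeomorphism $x\mapsto\exp(\sum_b(\theta_b\cdot x)J_b)\,x$ commutes with $\UU$ and leaves $\UU$-invariant functions unchanged. In the new coordinates, $H'=\frac12\,p\cdot Bp+\tilde q(J)$. Its trajectories are
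$$
x_t=e^{t\tilde J}(x+tBp)\quad\mbox{with}\quad\tilde J:=\sum_b\partial_b\tilde q(J(x,p))\,J_b\in\mf u .
$$
We call the translates of the range of $B$ leaves.

\emph{Step 3: functions in $\mf p$ are affine on the leaves.} Let $\chi(x)\in\mf p$ be smooth. The part of $\ad_h^n\chi$ of top order is $\ad_{H'}^n\chi$. So $\chi$ and its $\UU$-modes $\chi_\alpha$ are polynomials of bounded degree along the trajectories in $\Za_\Sb$.

For $x\in\ker B$ and $p\perp\ker B$, all the $J_b(x,p)$ vanish. Hence these functions are polynomials of bounded degree along the lines through $x$ in its leaf. Being smooth, they are polynomials on every leaf. For a general point of $\Za_\Sb$, the function $e^{it\alpha(\tilde J)}\chi_\alpha(x+tBp)$ can now be a polynomial in $t$ only if it vanishes or $\alpha(\tilde J)=0$. Thus $\chi(x_t)=\chi(x+tBp)$, and in particular $\{H',\chi\}=Bp\cdot\nabla\chi$.

It follows that $\{\{h,\chi\},\chi\}=\nabla\chi\cdot B\nabla\chi$. If $\chi$ has degree $d\geq2$ on some leaf, this function has degree $2d-2\geq2$ there. Iterating contradicts the nilpotency of $\mf p$.

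\emph{Step 4: conclusion.} For $\chi$ as in Step 3, we get $-\ad_h^2\chi=\nabla u_\Sb\cdot B\nabla\chi$, which is again a smooth function in $\mf p$. Let $n_k$ be the gradient of $(-\ad_h^2)^k\psi$ along a given leaf. Then
$$
n_{k+1}=(\nabla^2u_\Sb)\,B\,n_k ,
$$
where the Hessian is taken along the leaf, at any of its points. Since $B$ is positive definite on the leaf, the matrix $(\nabla^2u_\Sb)B$ is diagonalisable. Since $n_k=0$ for large $k$, we get $n_1=0$.

So $\nabla u_\Sb\cdot B\nabla\psi$ is constant on the leaves. By averaging, so is $\nabla\bar u\cdot B\nabla\psi$, where $\bar u$ is the average of $u$ over $\UU$. In the original coordinates write $P=v+J+\varphi$, so that $\psi=J_*\varphi-(v+J)\cdot\nabla u$. Averaging gives $\psi=-\partial_v\bar u$. As $v$ is tangent to the leaves,
$$
0=\partial_v(\nabla\bar u\cdot B\nabla\psi)=-\nabla\psi\cdot B\nabla\psi .\qedhere
$$
\end{proof}

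\subsection{Exclusion of shears}

\begin{prop}\label{prop-shear}
Suppose that $[\mf e_1,\mf e_{-1}]\neq0$. Then some $X\in G_1$ has a nonzero quadratic part (\ref{twist}) for which $\kappa:=\sum_aJ_a^2$ belongs to $G_2$.
\end{prop}
\begin{proof}
Let $\mf n^k$ be the lower central series of $\mf n$. By Proposition~\ref{prop-nil}, there is a largest $k$ with $[\mf e_1,\mf n^k\cap\mf e_{-1}]\neq0$. The $\mf e_0$-module $\mf e_1$ is generated by $H$. So we can choose $P\in F_{-1}$ with class $\bar P\in\mf n^k$ such that $\hat X:=[L,P]$ has a nonzero class $\bar X\in\mf n\cap\mf e_0$. For $i\geq1$ the element $\ad_{\bar X}^i\bar P$ lies in $\mf n^{k+1}$, so it commutes with $\mf e_1$. The Leibniz rule gives
\begin{equation}\label{good}
[\ad_{\bar X}^nH,\bar P]=0\quad\mbox{for all }n\geq1 .
\end{equation}
Write the field $X$ of $\hat X$ as in (\ref{form1}), and write $P=v+J+\varphi$. Since $\bar X\in\mf n$, the map $\ad_X$ is nilpotent on $G_0$, $G_1$ and $G_2$. Let $N_s$ and $N_0$ be the semisimple and nilpotent parts of $N$. Nilpotency on $H$ shows that $N_s$ is skew-symmetric. Nilpotency on $\bar P$ shows that $N_sv=0$.

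\emph{Step 1: $N_0^\top v=0$.} Conjugate by $e^{\omega v\cdot x}$. Up to a constant, $L-\omega P$ becomes $\Lambda=L+\omega(-J+b\cdot v-\varphi)$. The operator $\hat X$ becomes $\Theta=[\Lambda,P]$, with $\psi=v\cdot(Nx+x_0)$.

To check the hypothesis of Lemma~\ref{lem-feedback}, filter $E[\omega]$ by giving $\omega^lF_n$ the degree $2l+n$. The letters $L-\omega P$ and $\hat X$ have degree at most one, and their classes of degree one lie in $\mf n[\omega]$. If $(\ad\mf n)^s\mf e=0$, a word of length $n$ in these letters has degree at most $n-\lfloor(n-1)/s\rfloor$. Since $E$ is finite dimensional and $F_{-4}=0$, the height of the conjugated word exceeds this degree by at most a constant. So the lemma applies with $B=I$. It gives $N^\top v=0$, and hence $N_0^\top v=0$.

\emph{Step 2: $N_0=0$.} Otherwise choose $m\geq1$ with $N_0^m\neq0=N_0^{m+1}$. The first term of $e^{t\ad_X}H$ in (\ref{form2}) is $|e^{-tN_0^\top}p|^2/2$. So the matrix of $\ad_X^{2m}H$ is a positive multiple of $N_0^m(N_0^m)^\top$. Choose $\lambda>0$ such that
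$$
L':=L-\lambda\,\ad_{\hat X}^{2m}L
$$
has a singular matrix $B\geq0$. Its kernel is the top eigenspace of $N_0^m(N_0^m)^\top$. This space lies in the range of $N_0$, so it is orthogonal to $v$. It is stable under $\UU$ and $N_s$. It is not stable under $N_0^\top$, which is nilpotent and injective on it. Hence
\begin{equation}\label{notstable}
N^\top(\ker B)\not\subset\ker B .
\end{equation}

Let $\pi$ be the orthogonal projection on $\Ya^\perp\cap\ker B$. For $e\in\Ya\cap\ker B$, put $F:=e\cdot x+|\pi x|^2/2$. This function is $\UU$-invariant, it commutes with $P$, and $B\nabla F=0$. Therefore
$$
\Lambda:=e^{-\omega F}L'e^{\omega F}=L'+\omega(J_*+u)\quad\mbox{with}\quad J_*=\sum_b(m_b\cdot e)\,J_b ,
$$
for some smooth function $u$. The condition on $\Sb$ in Lemma~\ref{lem-feedback} holds for all $e$ outside countably many proper subspaces.

By (\ref{good}), $[L',P]-\hat X\in F_{-1}$. So $\psi=(Nx+x_1)\cdot(e+\pi x)$ for some $x_1\in\Ya$. All words in $\Lambda$ and $\Theta$ lie in the finite dimensional space $e^{-\omega F}Ee^{\omega F}$, so their heights are bounded. The lemma gives $N^\top(e+\pi x)\in\ker B$ for all $x$ and a dense set of $e$. This contradicts (\ref{notstable}).

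\emph{Step 3.} Thus $N$ is skew-symmetric. Suppose that $X$ has no quadratic part. Then it is the sum of a rotation about a point of $\Ya$ and a commuting translation in $\Ya$. On polynomials, these two terms give the Jordan decomposition of $\ad_X$. So the rotation fixes $G_0$ and $G_1$, and it lies in $\mf u$ by maximality. Then $\bar X=0$, a contradiction.

So $X$ has a nonzero quadratic part, which we normalise as in (\ref{twist}). The part of $\ad_X^nH$ of degree one in $x$ is $(-1)^n\sum_a(N^{n-1}v_a\cdot p)J_a$. It vanishes for large $n$, so $Nv_a=0$. Hence $\ad_X^2H=\kappa$.
\end{proof}

\subsection{Twists and exact symmetries}

\begin{prop}\label{prop-sym}
Let $X$ and $\kappa$ be as in Proposition~\ref{prop-shear}, and let $\TT_X\subset\UU$ be the torus generated by $\TT$ and the $J_a$. In the radial gauge $x\cdot b=0$, the operator $L$ is equivalent to a $\TT_X$-invariant operator of the same form.
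\end{prop}
\begin{proof}
Let $\alpha$ be a nonzero mode of $\TT_X/\TT$, and put $J^\alpha:=\sum_a\alpha(J_a)J_a$. Since $\alpha(J^\alpha)>0$, we have $J^\alpha\notin\mf t$. On the mode $\alpha$, the map $\ad_\kappa$ is multiplication by $2iJ^\alpha$. By (\ref{nilp}),
\begin{equation}\label{nomodes}
\sigma_\alpha=0\quad\mbox{for every }\sigma\in\mf G .
\end{equation}

Take $K=\sum_aJ_a^2+W+w'\in E_2$, where $W$ is a smooth field and $w'$ is a smooth function. Applying (\ref{nomodes}) to the symbol of order two of $[L,K]$ gives
$$
TW_\alpha=2iJ^\alpha b_\alpha .
$$
We use Lemma~\ref{lem-basic}(iii) and (iv) with $\mf a=\mf t+\RR J^\alpha$. On $\Za$ they give $W_\alpha=W^0+gJ^\alpha$, where $W^0$ is a complex Killing field and $g$ is a smooth function, both of mode $\alpha$. Hence $Tg=2ib_\alpha$. At $p=x$ this reads $x\cdot\nabla g=0$. So $g$ is constant, and $g=0$ because $\alpha\neq0$. Thus $b_\alpha=0$ and $W_\alpha=W^0$.

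Next take $X+\varphi\in E_1$, and apply (\ref{nomodes}) to the first order operator $[K,X+\varphi]$. This gives $\{X,W^0\}=2iJ^\alpha\varphi_\alpha$. Restrict to the zero momentum set $\Za_X$ of $\TT_X$ and use (\ref{adY}). The part of $W^0$ of top degree then vanishes on $\Za_X$. It is an affine field of nonzero mode, so $W^0=0$.

Therefore $b$ and $W$ agree on $\Za$ with their $\TT_X$-averages. By Lemma~\ref{lem-basic}(iv), we may absorb the differences into $w$ and $w'$. The mode $\alpha$ of $[L,K]$ then has order at most one, with symbol $\sigma=Tw'_\alpha-2iJ^\alpha w_\alpha$. The operator $[K,[L,K]]$ has order at most two, and the mode $\alpha$ of its symbol of order two is $2iJ^\alpha\sigma$. By (\ref{nomodes}), $\sigma=0$. Evaluating at $p=x$ gives $w'_\alpha=0$, and then $w_\alpha=0$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{theo-red}}\label{sec-proof-red}
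We argue by downward induction on $\dim\TT$, which is at most $r/2$.

Suppose first that $[\mf e_1,\mf e_{-1}]=0$. Then $\ad_L$ preserves $F_{-1}$. So all the $c_i^k$ lie in $F_{-1}$, and they are Killing operators. The space $[F_{-1},F_{-1}]$ consists of functions and is stable under $\ad_L$. If $\varphi$ and $[L,\varphi]$ are both functions, then $|\nabla\varphi|^2=[[L,\varphi],\varphi]=0$. So the commutators are constants.

Otherwise, Propositions~\ref{prop-shear} and~\ref{prop-sym} allow us to assume that $L$ is invariant under a torus $\TT_X$ with $\TT\subsetneq\TT_X\subset\UU$. The sensors are $\UU$-invariant. Let $\mf t_X$ be the Lie algebra of $\TT_X$, and let $s$ be affine coordinates on the set of extensions $j_s$ of $j$ to $\mf t_X$. For each $s$, the algebra associated with $(\TT_X,j_s)$ is a quotient of $E$. So the induction hypothesis applies to it. It remains to control the dependence on $s$.

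Fix a complement $\mf k$ of $\mf t_X$ in the space of Killing fields that commute with $\TT_X$. Fix one sensor $c$. For each $s$, the class of $c^k$ has a unique representative
$$
K_k(s)+\varphi_k(s)\quad\mbox{with $K_k(s)\in\mf k$ and $\varphi_k(s)$ a smooth function.}
$$
It is polynomial in $s$, by induction on $k$ and Lemma~\ref{lem-basic}(iv). Its degree is bounded in $k$, because the $c^k$ span a finite dimensional subspace of $E$. On $\Za_X$ we have
\begin{equation}\label{rec}
K_{k+1}=\nabla\varphi_k+[b,K_k].
\end{equation}
Let $m$ be the largest degree in $s$ of the $K_k$, with $m=0$ if they all vanish. By (\ref{rec}), the terms of $\varphi_k$ of degree greater than $m$ in $s$ do not depend on $x$.

Suppose that $m\geq1$, and let $k$ be the first index with $\deg K_{k+1}=m$. Let $\psi$ be the part of $\varphi_k$ of degree $m$. By (\ref{rec}), $\nabla\psi$ agrees on $\Za_X$ with the leading part of $K_{k+1}$, so it is not zero. By the induction hypothesis and (\ref{trace}), the fields $K_k$ commute. Therefore
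$$
[c^{k+1},c^k]=K_{k+1}\varphi_k-K_k\varphi_{k+1}
$$
has degree $2m$ in $s$, with leading part $|\nabla\psi|^2$. On the other hand, all commutators are constant in $x$, so the Jacobi identity gives $[c^{n+1},c^l]=-[c^n,c^{l+1}]$. Hence
$$
[c^{k+1},c^k]=(-1)^k[c^{2k+1},c]=(-1)^kK_{2k+1}\,c
$$
has degree at most $m$. This contradiction shows that $m=0$.

So $c^k$ is represented by $P_k+\pi_k(s)$, where $P_k$ is a $\TT_X$-invariant Killing operator that does not depend on $s$, and $\pi_k(s)$ is a scalar. We claim that, in the original algebra $\Da$,
$$
c^k\in P_k+\mf t_X+\RR .
$$
This is clear for $k=0$. If it holds for $k$, then $c^{k+1}=[L,P_k]$ is a first order operator. Complete a basis of $\mf t$ to a basis $(J_a)$ of $\mf t_X$. By Lemma~\ref{lem-basic}(iv), $[L,P_k]-P_{k+1}=\sum g_aJ_a+g_0$, where $\sum g_a\,j_s(J_a)+g_0$ is constant in $x$ for every $s$. So the coefficients of the $J_a$ outside $\mf t$ are constant, and the remaining terms are equivalent to a constant. This proves the claim.

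Finally, for any two sensors, $[P_k,P'_l]$ is a Killing operator that is equivalent to a constant for $(\TT_X,j_s)$. Its field lies in $\mf t_X$, so it vanishes by (\ref{trace}). The commutator is therefore a constant. \qed

\subsection{Proof of Theorem~\ref{main}}\label{sec-proof-main}
Proposition~\ref{prop-sensor} and Theorem~\ref{theo-red}, with $\TT$ trivial, show that (i) implies (ii).

Assume (iii). The span of $1$, the $y_k$, the $\partial_{y_k}$ and the $J_k$ is a finite dimensional Lie algebra that is stable under $\ad_Q$. Since $\ad_{Q+\Na}^k(c_i)=\ad_Q^k(c_i)$, we get (i).

Assume (ii). The fields of the elements of $\Wa$ commute. Let $y$ be the component of $x$ in the common kernel of their linear parts, and let $\zeta$ be the orthogonal component. The $\zeta$-component of a generic field has a unique zero in $\zeta$, and the other fields preserve it. We take this zero as the origin, and we write $L=\frac12\Delta+b\cdot\nabla+w$ in the radial gauge in $\zeta$.

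Every $P\in\Wa$ then has the form $v+J+\varphi$, where $v$ is a translation in $y$ and $J$ is a rotation in $\zeta$. Write $[L,P]=v^++J^++\varphi^+$. Comparing fields gives
\begin{equation}\label{last}
\nabla\varphi-[v+J,b]=v^++J^+ .
\end{equation}
Applied to $|\zeta|^2$, this gives $\zeta\cdot\nabla\varphi=0$. So $\varphi$ depends on $y$ only.

If $v=0$, average (\ref{last}) over the torus generated by the rotations. We get $J^+=0$ and $\nabla\varphi=v^+$, so $\varphi$ is affine. In particular $J^+$ depends only on $v$, and linearly. We can thus write $J^+=-\sum_kv_kJ_k$ for fixed commuting skew-symmetric matrices $J_k$.

Choose elements $P_i=v^i+J^i+\varphi_i$ of $\Wa$ such that the $v^i$ form a basis of the space of all the vectors $v$. The differences $\partial_{v^i}\varphi_l-\partial_{v^l}\varphi_i=[P_i,P_l]$ are constant. By the Poincar\'e lemma with parameters, a further gauge transformation depending on $y$ makes every $\varphi_i$ linear. Then $\varphi$ is affine for every $P\in\Wa$.

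Let $\beta(y)$ be the $y$-component of $b(y,0)$. On $\{\zeta=0\}$, the formula for $[L,P]$ gives
$$
\nabla\varphi-\partial_v\beta=v^+\quad\mbox{and}\quad\beta\cdot\nabla\varphi-\partial_vw(\cdot,0)=\varphi^+ .
$$
These relations still hold if $\beta$ and $w(\cdot,0)$ are replaced by their Taylor polynomials $Ay+a_0$ and $-U(y)$, of degrees one and two. The operator (\ref{def-Q}) therefore satisfies $[Q,P]=[L,P]$ for all $P\in\Wa$. So $\Na:=L-Q$ has order at most one and commutes with $\Wa$. This proves (iii). \qed

\subsection{Proof of Corollaries~\ref{cor-levine} and~\ref{cor-prop}}\label{sec-proof-cor}
By (ii), $\Wa$ is a Lie algebra that is stable under $\ad_L$, with $[\Wa,\Wa]\subset\RR$. So $E=\RR L\oplus\Wa$ is solvable, and its elements have order at most two. The fields of $\Wa$ span a space of dimension at most $\dim y+\frac12\dim\zeta\leq r$. The functions in $\Wa$ are affine. Hence $\dim E\leq1+r+(r+1)$, and Corollary~\ref{cor-levine} follows.

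Since commutators in $\Wa$ are constants, we have
$$
e^{P_t}(L-\partial_t)e^{-P_t}=L-\partial_t+u_t\cdot c+\frac12\,[P_t,u_t\cdot c].
$$
So $e^{\gamma_t}e^{P_t}$ maps the nonnegative solutions of $-\partial_t\psi=\Ha\psi$ bijectively onto those of $-\partial_t\psi=\Ha_{u_t}\psi$. It preserves the order between solutions and their initial values. The minimal solution of the first equation is $\Ka_t(\psi_0)$, and Corollary~\ref{cor-prop} follows. \qed

\section{Appendix}
We prove Lemma~\ref{lem-basic}.

(i) For the order $0$, restrict $\sigma$ to the lines through the origin. For the order $1$, let $(x,p)\in\Za$ and let $\Pi$ be the span of $x$ and $p$. Then $\Pi\times\Pi\subset\Za$. On this set $\sigma$ is the symbol of a field $W$ on $\Pi$, with $\partial_e^n(e\cdot W)=0$ for all $e\in\Pi$. If $\Pi$ is a line, $W$ has degree less than $n$. If $\Pi$ is a plane, then $\partial_e^n\partial_{e'}^nW=0$ for independent $e,e'$, and by continuity $\partial_e^{2n}W=0$. In all cases $\sigma$ agrees on $\Pi\times\Pi$ with its Taylor polynomial of degree $2n-1$ in $x$.

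(ii) The operators $T'$ and $x'\cdot\nabla_{p'}$ generate a copy of $\mf{sl}_2$ that kills the $J_a$. It acts locally finitely on the restrictions of polynomials to $\Za$. In such a module, the $n$-th power of the lowering operator is injective on the weight $n$.

(iii) By (i) and (ii), $X$ is affine on $\Za$. Evaluating $TX$ at $(0,p)$ shows that its linear part is skew-symmetric.

(iv) Where every $\zeta_m\neq0$, the field equals $\sum g_aJ_a$ for unique functions $g_a$. Its component in the $m$-th plane is smooth and tangent to the circles. So it equals $\gamma_mR_m$ with $\gamma_m$ smooth on $\RR^r$. The $g_a$ are fixed linear combinations of the $\gamma_m$, so they extend smoothly.

For the second assertion, view $R_m=x_{m,1}p_{m,2}-x_{m,2}p_{m,1}$ as a symbol. Division by the $R_m$ writes any polynomial as $\sum_l\sigma_l(R_1,R_2,\ldots)\,h_l$, where the $h_l$ are distinct monomials divisible by no $x_{m,1}p_{m,2}$. Each quadric $\{R_m=s_m\}\subset\RR^4$ is irreducible, with Zariski dense real points. So the $h_l$ are linearly independent on every joint level set of the $R_m$. If the polynomial vanishes on $\Za$, each $\sigma_l$ therefore vanishes on the linear space $\{s:\sum_m\beta_m(J_a)s_m=0\mbox{ for all }a\}$. It then lies in the ideal generated by these linear forms, which correspond to the $J_a$. \qed

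\end{document}
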